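# The out-degree threshold for partitioning digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $p\ge3$ and integers $d_1\ge\dots\ge d_p\ge0$. We ask when a digraph of maximum out-degree $\Delta$ can be partitioned into $p$ parts, the $i$-th inducing maximum out-degree at most $d_i$. Let $T$ be the sum of all the $d_i$ except the second largest. We prove that the partition always exists if $\Delta\le T-O(p\sqrt{T\log T})$, and that deciding its existence is NP-complete if $\Delta\ge T+p-1$. This locates the hardness in the theorem of Bang-Jensen, Bessy, Havet and Yeo on out-degree reducing partitions, extends it to reductions that depend on the part, and asymptotically solves a problem of Alon. For equal parts, it replaces the best known bound $2\Delta/p$ by the asymptotically optimal $\Delta/(p-1)+O(\sqrt{\Delta\log\Delta})$. We also prove an asymptotic form of the majority 3-colouring conjecture for all digraphs of large minimum out-degree.

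## 1. Introduction

Digraphs are finite, with no loops or parallel arcs. Opposite arcs are allowed. We write $N^+(v)$ for the out-neighbourhood of $v$, $\deg^+(v)$ for its size, and $\Delta^+$ for the maximum out-degree. No assumption is made on in-degrees.

Let $\mathbf d=(d_1,\dots,d_p)$, where $d_1\ge\dots\ge d_p\ge0$ are integers. A **$\mathbf d$-colouring** is a vertex colouring with colours $1,\dots,p$ in which every vertex of colour $i$ has at most $d_i$ out-neighbours of colour $i$. Let $A(\mathbf d)$ be the largest $\Delta$ such that every digraph with $\Delta^+\le\Delta$ has a $\mathbf d$-colouring. When all $d_i$ equal $d$, we write $A(p,d)$.

If $\Delta^+(D)=\Delta\ge k$, a $(\Delta-k,\dots,\Delta-k)$-colouring of $D$ is a *$k$-max-out-degree-reducing $p$-partition* in the sense of [6]. On out-regular digraphs this coincides with the $k$-all-out-degree-reducing partitions of [6].

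### Previous results

Bang-Jensen, Bessy, Havet and Yeo [6] proved that deciding the existence of either kind of partition is polynomial for $p\ge2k$ and NP-complete for $2\le p<2k$. For two parts, they classified the problem for all $(\Delta,d_1,d_2)$. For $p\ge3$, their hard instances have $\Delta^+\le k$, so the parts must be independent sets. They proposed studying reductions that depend on the part.

The best general existence result is due to Alon [1]: a $\mathbf d$-colouring exists whenever
$$d_1+\dots+d_p+p-1\ge2\Delta^+. \tag{1}$$
For equal parts this gives out-degrees of about $2\Delta/p$. Alon asked for which $(\Delta,d_1,\dots,d_p)$ a colouring always exists, that is, for the value of $A(\mathbf d)$.

Knox and Šámal [12] proved that lists of size $p$ always admit a colouring in which every vertex shares its colour with at most a $2/p$ fraction of its out-neighbours. See also Anholcer, Bosek and Grytczuk [4] and Girão, Kittipassorn and Popielarz [9]. Kreutzer, Oum, Seymour, van der Zypen and Wood [13] conjectured that three colours achieve the fraction $1/2$. This *majority colouring conjecture* is known for several sparse classes [3]. It is also known when the minimum out-degree is large compared with the logarithm of the order or of the maximum in-degree [13]. To my knowledge, $2/3$ has remained the best fraction without such assumptions, even for out-regular digraphs of large degree. See [7, 8] for recent accounts.

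### New results

**Theorem 1.** *Fix $p\ge3$, $d_1\ge\dots\ge d_p\ge0$ and $\Delta\ge1$, and put*
$$T=d_1+d_3+d_4+\dots+d_p .$$

*(a) If $\Delta\le T-4p\sqrt{T\ln(T+1)}$, then every digraph with $\Delta^+\le\Delta$ has a $\mathbf d$-colouring.*

*(b) If $\Delta\ge T+p-1$, then $\mathbf d$-colourability is NP-complete on strongly connected $\Delta$-out-regular digraphs, and some such digraphs have no $\mathbf d$-colouring.*

Thus $A(\mathbf d)=(1+o(1))T$ for fixed $p$ as $T\to\infty$, whatever the ratios between the $d_i$. For equal parts we obtain bounds that are uniform in $p$. We also show that the passage from "always yes" to NP-complete is much more abrupt than the error term in Theorem 1 suggests.

**Theorem 2.** *Let $p\ge3$.*

*(a) Every digraph with $\Delta^+\le\Delta$ has a partition into $p$ parts, each inducing maximum out-degree at most*
$$\left\lceil\frac{\Delta}{p-1}+6\sqrt{\Delta\ln(\Delta+1)}\right\rceil .$$
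*No bound smaller than $\lfloor\Delta/(p-1)\rfloor$ holds for all such digraphs.*

*(b) There is an absolute constant $d_0$ such that, for all $d\ge d_0$,*
$$(1-8d^{-1/5})(p-1)d\le A(p,d)<(p-1)(d+1).$$

*(c) For every $d\ge0$ and every $\Delta>A(p,d)+p/2$, $(d,\dots,d)$-colourability with $p$ colours is NP-complete on strongly connected $\Delta$-out-regular digraphs.*

In the language of [6], we get the following.

**Corollary 3.** *There is an absolute constant $C$ with the following property. Fix $p\ge3$ and $\Delta\ge k\ge2$. On $\Delta$-out-regular digraphs, both $k$-out-degree-reducing $p$-partition problems*

- *are NP-complete if $\Delta\le\frac{p-1}{p-2}(k-1)$;*
- *always have answer "yes" if $\Delta\ge\frac{p-1}{p-2}k+C\sqrt{k\ln k}$.*

For $p=3$, for example, [6] gives hardness for out-degree at most $k$, and (1) gives "yes" for $\Delta\ge3k-2$. We obtain hardness throughout $k\le\Delta\le2k-2$, and "yes" from $2k+O(\sqrt{k\log k})$ onwards. Reductions $k_i$ that depend on the part are covered by Theorem 1 with $d_i=\Delta-k_i$.

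Our last result bounds each vertex in terms of its own out-degree.

**Theorem 4.** *Let $\ell\ge2$, and let $D$ have minimum out-degree at least $\delta\ge8$. Given a list of $2\ell-1$ colours at each vertex, $D$ has a colouring from the lists in which every vertex $v$ has at most*
$$\left(\frac1\ell+\frac{4\ln\delta}{\sqrt\delta}\right)\deg^+(v)$$
*out-neighbours of its own colour.*

So three colours achieve the fraction $1/2+o(1)$ as $\delta\to\infty$. The constant $1/2$ is optimal, by Theorem 1(b) with $\mathbf d=(d,d,d)$ and $\Delta=2d+2$.

### Method and tools

Vertex weights of Perron type were used in [1, 9, 12], where a weighted count of monochromatic arcs is minimised. We use similar weights to divide the digraph into levels. No arc descends more than one level, and a bounded number of consecutive levels induces bounded in-degree. On such a window of levels we round a fixed point at random. This step follows the purification of equilibria in games (see [5]), combined with the Local Lemma as in [13]. A cyclic schedule of colours prevents later windows from damaging earlier ones.

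We use Brouwer's fixed point theorem and the following standard facts [2, 11]. If $X$ is a sum of $m$ independent $\{0,1\}$-valued variables, $\mu=\mathbb EX$ and $s>0$, then
$$\Pr(X\ge\mu+s)\le e^{-s^2/(2\mu+2s/3)},\qquad \Pr(X\le\mu-s)\le e^{-s^2/(2\mu)}, \tag{2}$$
$$\Pr(X\ge\mu+s)\le e^{-2s^2/m}. \tag{3}$$

**Local Lemma.** Consider finitely many events $B_v$, each determined by a specified subset of a family of independent variables. Write $u\sim v$ if $u\ne v$ and their subsets meet. With positive probability no event occurs, provided one of the following holds.

- *Symmetric form:* every event has probability at most $q$ and at most $N-1$ neighbours, and $eqN\le1$.
- *General form:* there are $z_v\in(0,1)$ with $\Pr(B_v)\le z_v\prod_{u\sim v}(1-z_u)$ for all $v$.

## 2. Existence of partitions

**Lemma 5.** *Let $\Delta^+(D)\le\Delta$, where $\Delta\ge1$, and put $b=\Delta+1$. There is a level function $\lambda:V(D)\to\mathbb Z$ such that:*

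*(i) $\lambda(u)\ge\lambda(v)-1$ for every arc $v\to u$;*

*(ii) any $m$ consecutive levels induce a digraph of maximum in-degree at most $b^{m+1}$.*

*Proof.* Let $W_j(u)$ be the number of directed walks of length $j$ ending at $u$. Since $W_j(u)\le|V(D)|\Delta^j$, the series $w(u)=\sum_{j\ge0}b^{-j}W_j(u)$ converges. It satisfies $w(u)=1+b^{-1}\sum_{v\to u}w(v)$, so
$$\sum_{v\to u}w(v)<b\,w(u). \tag{4}$$
Put $\lambda(u)=\lfloor\log_bw(u)\rfloor$. For an arc $v\to u$, (4) gives $w(u)>w(v)/b$, which proves (i). If $u$ and $v$ lie in the same $m$ consecutive levels, then $w(v)>b^{-m}w(u)$. Now (4) gives (ii). ∎

The next lemma finds a colour class that is valid and nearly maximal. The number $y_v$ will count the out-neighbours of $v$ that already have the colour. For $L>0$ define the nondecreasing function
$$g_L(d)=\max\{0,\;d-4\sqrt{dL}\}.$$

**Lemma 6.** *Let $F$ have out-degrees at most $\Delta$ and in-degrees at most $M$, where $\Delta,M\ge1$ and $2e\Delta M\le e^{2L}$. Let $d$ and $y_v$ $(v\in V(F))$ be nonnegative integers. Then there is $K\subseteq V(F)$ such that the numbers $X_v=y_v+|N_F^+(v)\cap K|$ satisfy*
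$$X_v\le d\quad\text{for }v\in K,\qquad X_v\ge g_L(d)\quad\text{for }v\notin K .$$

*Proof.* If $g_L(d)=0$, take $K=\emptyset$. Otherwise put $s=2\sqrt{dL}$ and $a=d-s$, so that $a-s=g_L(d)>0$.

For $x\in[0,1]^{V(F)}$ let $\mu_v(x)=y_v+\sum_{u\in N_F^+(v)}x_u$. The continuous self-map of the cube with coordinates
$$\min\{1,\max\{0,\;x_v+a-\mu_v(x)\}\}$$
has a fixed point $x$. Writing $\mu_v=\mu_v(x)$, we have
$$x_v>0\ \Rightarrow\ \mu_v\le a,\qquad x_v<1\ \Rightarrow\ \mu_v\ge a .$$

Put each $v$ in $K$ independently with probability $x_v$. Then $X_v$ is a sum of independent $\{0,1\}$-valued variables, of which $y_v$ are constant, and it has mean $\mu_v$. If $x_v>0$, then (2) gives
$$\Pr(X_v>d)\le e^{-s^2/(2a+2s/3)}\le e^{-s^2/(2d)}=e^{-2L}.$$
If $x_v<1$, then (2) gives
$$\Pr(X_v<a-s)\le e^{-(\mu_v-a+s)^2/(2\mu_v)}\le e^{-s^2/(2a)}\le e^{-2L}.$$
Here we used that $(\mu-a+s)^2/\mu$ is increasing for $\mu\ge a-s>0$.

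Let $B_v$ be the event that $x_v>0$ and $X_v>d$, or that $x_v<1$ and $X_v<a-s$. It has probability at most $2e^{-2L}$. It is determined by the choices on $N_F^+(v)$, so it has at most $\Delta(M-1)\le\Delta M-1$ neighbours. By the symmetric Local Lemma, some outcome of positive probability avoids every $B_v$. In that outcome, $v\in K$ implies $x_v>0$, and $v\notin K$ implies $x_v<1$. The required inequalities follow. ∎

**Proposition 7.** *Let $p\ge3$, $\Delta\ge1$ and $L=p\ln(\Delta+1)$. If*
$$\Delta\le d_1+\sum_{i=3}^pg_L(d_i),$$
*then every digraph $D$ with $\Delta^+(D)\le\Delta$ has a $\mathbf d$-colouring.*

*Proof.* Take $b$ and $\lambda$ from Lemma 5. For $j\in\mathbb Z$, define the window
$$I_j=\{v: j+1\le\lambda(v)\le j+p-2\},$$
and let $\kappa(j)$ be the element of $\{2,\dots,p\}$ congruent to $j$ modulo $p-1$. Each window induces in-degrees at most $M=b^{p-1}$. Since $b^p\ge8>2e$, we have $2e\Delta M\le b^{2p}=e^{2L}$. So Lemma 6 applies to every induced subdigraph of a window.

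Process the nonempty windows in decreasing order of $j$. At step $j$, let $F$ be induced by the uncoloured vertices of $I_j$. For $v\in V(F)$, let $y_v$ be the number of out-neighbours of $v$ in $D$ that already have colour $\kappa(j)$. Apply Lemma 6 with $d=d_{\kappa(j)}$, and give colour $\kappa(j)$ to the resulting set $K$. After the last step, give colour $1$ to all remaining vertices.

Suppose that $v$ receives colour $i\ge2$ at step $j$. At the end of that step it has at most $d_i$ out-neighbours of colour $i$. All its out-neighbours have level at least $j$, by Lemma 5(i). A later step $j'$ using colour $i$ has $j'\le j-(p-1)$, so it colours only vertices of level at most $j'+p-2\le j-1$. Hence $v$ gains no further out-neighbour of colour $i$.

Suppose that $v$ receives colour $1$. It lies in $p-2$ consecutive windows, whose colours are distinct, and it was left out of $K$ each time. So for all but at most one $i\in\{2,\dots,p\}$, it has at least $g_L(d_i)$ out-neighbours of colour $i$. As $g_L(d_2)$ is the largest of these numbers, $v$ has at least $\sum_{i=3}^pg_L(d_i)$ out-neighbours of colours other than $1$. It therefore has at most $d_1$ out-neighbours of colour $1$. ∎

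**Proof of Theorem 1(a).** The hypothesis gives $\Delta\le T$, so $L\le p\ln(T+1)$. By Cauchy–Schwarz, $\sum_{i\ge3}\sqrt{d_i}\le\sqrt{pT}$. Hence
$$d_1+\sum_{i\ge3}g_L(d_i)\ge T-4p\sqrt{T\ln(T+1)}\ge\Delta,$$
and Proposition 7 applies. ∎

## 3. Obstructions and hardness

We start from Thomassen's digraphs of large out-degree without even cycles [15]. Property (i) below is well known and is used in [1, 6]. We also need property (ii), which says that these digraphs are easy to colour once a third colour is available.

**Lemma 8.** *For every $r\ge1$ there is an $r$-out-regular digraph $H_r$ with the following properties.*

*(i) In every colouring of $H_r$ with at most two colours, some vertex has the same colour as all its out-neighbours.*

*(ii) Let $\tau_1,\dots,\tau_m$ be positive integers with $m\ge3$ and $\sum\tau_i>r$. Then $H_r$ has an $m$-colouring in which every vertex of colour $i$ has fewer than $\tau_i$ out-neighbours of colour $i$.*

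*Proof.* Let $H_1$ be the directed triangle, which has both properties. For $x\in V(H_r)$ write $Q_x=\{x\}\cup N^+_{H_r}(x)$. To obtain $H_{r+1}$, add for each $x$ a set $Y_x$ of $r+1$ new vertices and one further new vertex $x'$. Add all arcs from $Y_x$ to $Q_x$, all arcs from $x'$ to $Y_x$, and the arc $x\to x'$. The result is $(r+1)$-out-regular.

For (i), by induction some $Q_x$ is monochromatic, say red. If a vertex of $Y_x$ is red, it is the required vertex. Otherwise $Y_x$ is blue. Then $x'$ is the required vertex if it is blue, and $x$ is the required vertex if $x'$ is red.

For (ii), suppose that $\sum\tau_i>r+1$, and colour $H_r$ by induction. For each $x$, some colour $i$ occurs fewer than $\tau_i$ times on $Q_x$, since $|Q_x|=r+1$. Give colour $i$ to all of $Y_x$. Give $x'$ a colour different from $i$ and from the colour of $x$. ∎

To *add a digraph $F$ over a set $S$* means to add a disjoint copy of $F$ and all arcs from that copy to $S$. This does not change the out-neighbourhood of any old vertex. Put
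$$t_i=d_i+1,\qquad \sigma=t_3+\dots+t_p,\qquad\text{so that}\qquad t_1+\sigma=T+p-1 .$$
A coloured set $S$ *blocks* colour $i$ if it contains at least $t_i$ vertices of colour $i$.

**Lemma 9.** *Let $G$ be given with a $\mathbf d$-colouring, and let $S\subseteq V(G)$ with $|S|\le\sigma$. Add $H_{t_1}$ over $S$. The colouring extends to a $\mathbf d$-colouring of the new digraph if and only if at least three colours are not blocked by $S$.*

*Proof.* A new vertex cannot receive a blocked colour. If at most two colours are unblocked, Lemma 8(i) rules out an extension, since $t_1>d_i$ for all $i$.

Otherwise let $s_i$ be the number of vertices of colour $i$ in $S$, and put $\tau_i=t_i-s_i$. The unblocked colours are those with $\tau_i>0$. Their values $\tau_i$ sum to at least $\sum_{i=1}^pt_i-|S|\ge t_1+t_2>t_1$. Apply Lemma 8(ii) to these colours. ∎

We now construct an obstruction, and extract from it a gadget that reduces $p$ colours to three.

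**Lemma 10.** *There are a $\mathbf d$-colourable digraph $G$ and a set $S^-\subseteq V(G)$ of size $\sigma-1$ such that:*

*(i) $\Delta^+(G)\le t_1+\sigma$, and every vertex of $G$ can reach a vertex of out-degree $t_1$;*

*(ii) for every digraph $F$, the digraph obtained from $G$ by adding $F$ over $S^-$ is $\mathbf d$-colourable if and only if $F$ is $(d_1,d_2,0)$-colourable.*

*Proof.* Let $G_0$ have no vertices. Obtain $G_{j+1}$ from $G_j$ by adding $H_{t_1}$ over every $S\subseteq V(G_j)$ with $|S|\le\sigma$, including the empty set.

We claim that $G_{\sigma+1}$ has no $\mathbf d$-colouring. Suppose it has one. For $j=0,\dots,\sigma+1$ we find a set $S_j\subseteq V(G_j)$ of size $j$ that uses only colours $i\ge3$, each at most $t_i$ times. Start with $S_0=\emptyset$. Given $S_j$ with $j\le\sigma$, consider the copy of $H_{t_1}$ added over $S_j$ in forming $G_{j+1}$. By Lemma 8(i), it contains a vertex $v$ of some colour $i\ge3$. Since $v$ dominates $S_j$, that set has at most $t_i-1$ vertices of colour $i$. Take $S_{j+1}=S_j\cup\{v\}$. The set $S_{\sigma+1}$ contradicts the definition of $\sigma$, which proves the claim.

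Now add the copies that make up $G_{\sigma+1}$ one at a time, in order of construction. Let $G$ be the last $\mathbf d$-colourable digraph in this sequence, and let $S\subseteq V(G)$ be the set over which the next copy is added. Property (i) holds because each copy either has arcs to earlier copies or was added over the empty set.

By Lemma 9, in every $\mathbf d$-colouring of $G$ the set $S$ blocks at least $p-2$ colours. Any $p-2$ of the $t_i$ sum to at least $\sigma$, while $|S|\le\sigma$. Therefore:

- $|S|=\sigma$, and exactly $p-2$ colours are blocked;
- $S$ contains exactly $t_i$ vertices of each blocked colour $i$, and no other vertices;
- the values $d_i$ of the two unblocked colours sum to $d_1+d_2$, and so are $d_1$ and $d_2$.

Delete any vertex from $S$ to obtain $S^-$. In every $\mathbf d$-colouring of $G$, exactly three colours are available to a vertex dominating $S^-$. In these colours it may have $d_1$, $d_2$ and $0$ further out-neighbours of its own colour, respectively. This proves (ii). ∎

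**Lemma 11.** *For all $d_1\ge d_2\ge0$, $(d_1,d_2,0)$-colourability is NP-hard on digraphs with $\Delta^+\le d_1+2$ in which every vertex can reach a sink.*

*Proof.* To *guard* a vertex $x$ means to add $H_{d_1+1}$ over $\{x\}$. Apply Lemma 9 to the vector $(d_1,d_2,d_3)$ with $d_3=0$, for which $\sigma=1$. It shows that a valid colouring extends over the guard if and only if $x$ has a colour $i$ with $d_i\ge1$.

*Case 1: $d_2=0$.* We reduce from graph 3-colourability. Keep the vertices of the given graph. Replace each edge $xy$ by a new directed triangle $u_1u_2u_3$ and the arcs $u_1\to x$, $u_2\to y$ and $u_3\to y$. A 3-colouring of $x,y$ extends properly to this gadget exactly when their colours differ. Call the resulting digraph $F$; it has $\Delta^+\le2$.

Add $d_1$ new sinks, add all arcs from $F$ to them, and guard each of them. These sinks must have colour $1$. So the final digraph is $(d_1,0,0)$-colourable exactly when $F$ is properly 3-colourable.

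In the remaining cases $d_2\ge1$, so a guard imposes exactly that its vertex has colour $1$ or $2$. It suffices to construct hard instances of $(d_1,d_2)$-colourability and then guard all their vertices. The two-colour gadgets below are adapted from [6].

*Case 2: $d_1=d_2\ge1$.* Adding $H_{d_1}$ over $\{x,y\}$ imposes exactly that $x$ and $y$ have the same colour. Indeed, some vertex of the copy already has $d_1$ out-neighbours of its own colour inside the copy, so $x$ and $y$ must both have the other colour. Conversely, if $x$ and $y$ agree, give the whole copy the other colour.

We reduce from monotone not-all-equal 3-SAT [14]. Take a sink for each variable. For each clause, take a new vertex dominating $d_1+1$ new sinks. This imposes exactly that these $d_1+2\ge3$ vertices are not all of one colour. Tie each of them to a variable of the clause by an equality gadget, using all three variables.

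*Case 3: $d_1>d_2\ge1$.* Adding $H_{d_1}$ over $\{x\}$ imposes exactly that $x$ has colour $2$. Indeed, the vertex given by Lemma 8(i) must have colour $1$, and it can have no further out-neighbour of colour $1$. Conversely, if $x$ has colour $2$, the whole copy can receive colour $1$.

Whenever we can force colour $i$, we can impose "$x_1,\dots,x_j$ do not all have colour $i$" for any $1\le j\le d_i+1$. To do so, take a new vertex forced to colour $i$. Let it dominate $x_1,\dots,x_j$ and $d_i+1-j$ new sinks, also forced to colour $i$. With $i=2$ and $j=1$ this forces colour $1$, so these constraints are available for both colours.

We reduce from 3-SAT, with a sink for each literal and colour $2$ meaning true. Require that two complementary literals do not both have colour $2$, and that the literals of a clause do not all have colour $1$. This is possible because $d_2+1\ge2$ and $d_1+1\ge3$.

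In all three cases the out-degrees are at most $d_1+2$, and every vertex can reach a sink. ∎

The following padding plays the role of the connectors in [6].

**Lemma 12.** *Let $p\ge3$ and $\Delta\ge2$. Let $D$ be a nonempty digraph with $\Delta^+\le\Delta$ in which every vertex can reach a vertex of out-degree less than $\Delta$. In polynomial time one can construct a strongly connected $\Delta$-out-regular digraph that is $\mathbf d$-colourable if and only if $D$ is.*

*Proof.* Let $V(D)=\{v_1,\dots,v_n\}$. Add disjoint sets $Z_1,\dots,Z_{2n}$ of size $\Delta$, with all arcs from $Z_j$ to $Z_{j+1}$, indices taken modulo $2n$. For each $j\le n$, redirect one arc from $Z_{2j}$ to $Z_{2j+1}$ so that it ends at $v_j$. Also add $\Delta-\deg_D^+(v_j)$ arcs from $v_j$ to $Z_{2j}$.

The result is $\Delta$-out-regular and contains $D$. Since $\Delta\ge2$, the new vertices induce a strongly connected digraph. Every old vertex can reach it and can be reached from it.

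Given a $\mathbf d$-colouring of $D$, give all of $Z_{2j}$ one colour different from that of $v_j$. Then give all of $Z_{2j+1}$ one colour different from those of $Z_{2j}$ and $Z_{2j+2}$. No new arc is monochromatic, so this is a $\mathbf d$-colouring. The converse follows by restriction. ∎

**Proof of Theorem 1(b).** Membership in NP is clear. Let $F$ be an instance from Lemma 11. Add $F$ over $S^-$ in the digraph $G$ of Lemma 10, which depends only on $\mathbf d$. The result is $\mathbf d$-colourable exactly when $F$ is $(d_1,d_2,0)$-colourable. Its out-degrees are at most
$$(d_1+2)+(\sigma-1)=t_1+\sigma=T+p-1\le\Delta .$$
Every vertex can reach a vertex of out-degree $t_1$ or $\sigma-1$, and both numbers are less than $\Delta$. Lemma 12 completes the reduction. Applying it to a no-instance gives a digraph with no $\mathbf d$-colouring. ∎

## 4. Equal parts

When all $d_i=d$, we have $T=(p-1)d$, and Theorem 1(b) gives $A(p,d)<(p-1)(d+1)$. This proves the last sentence of Theorem 2(a) and the upper bound in Theorem 2(b).

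**Proof of Theorem 2(a).** We may assume $\Delta\ge1$. Put $R=\sqrt{\Delta\ln(\Delta+1)}$ and $d=\lceil\Delta/(p-1)+6R\rceil$. If $pd\ge2\Delta$, use Alon's bound (1). Otherwise, with $L=p\ln(\Delta+1)$, we have $4\sqrt{dL}<4\sqrt2R<6R$. Hence $d\ge g_L(d)\ge\Delta/(p-1)$, and Proposition 7 applies. ∎

**Proof of Theorem 2(b).** Put $\eta=d^{-1/5}$ and $q=\lceil1/\eta\rceil$. For $3\le p\le q^2$, the error term in Theorem 1(a) divided by $T$ is
$$O\big(\sqrt{p\ln d/d}\big)=O\big(d^{-3/10}\sqrt{\ln d}\big)=o(\eta).$$
So there is an absolute constant $d_0\ge100^5$ such that
$$A(p,d)\ge(1-\eta)(p-1)d\qquad\text{whenever }d\ge d_0\text{ and }3\le p\le q^2. \tag{5}$$

We prove the lower bound by induction on $p$, simultaneously for all $d\ge d_0$. By (5) we may assume $p>q^2$. Put $r=\lfloor p/q\rfloor$ and $d'=A(q,d)$. Then $3\le r<p$, and (5) gives
$$d'\ge(1-\eta)(q-1)d\ge(1-\eta)^2qd\ge32d .$$
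In particular $(d')^{-1/5}\le\eta/2$. Also $(r-1)q\ge p-2q\ge(1-2\eta)p$.

A digraph with $\Delta^+\le A(r,d')$ splits into $r$ parts of maximum out-degree at most $d'$. Each of these splits into $q$ parts of maximum out-degree at most $d$. Since $rq\le p$, induction gives
$$A(p,d)\ge A(r,d')\ge(1-4\eta)(r-1)d'\ge(1-4\eta)(1-2\eta)(1-\eta)^2pd\ge(1-8\eta)pd .\qquad∎$$

**Proof of Theorem 2(c).** Put $A=A(p,d)$ and $k=\lfloor p/2\rfloor+1$, so that $\Delta\ge A+k$. By (1), $A\ge1$. Among the non-colourable digraphs with $\Delta^+\le A+1$, choose one with the fewest arcs. It has a vertex $u$ of out-degree $A+1$. Delete one arc leaving $u$, and call the result $J$.

The digraph $J$ is colourable. In every valid colouring of $J$, the vertex $u$ has exactly $d$ out-neighbours of its own colour, since otherwise the deleted arc could be restored. By permuting colours, $u$ can be given any colour.

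Since $3\le p\le2k-1$, proper $p$-colourability is NP-complete for digraphs $F$ with $\Delta^+(F)\le k$ [6, proof of Theorem 5.3]. Given such an $F$, attach a private copy of $J$ to each vertex $x$ by identifying $x$ with $u$. By the previous paragraph, the result is $(d,\dots,d)$-colourable exactly when $F$ is properly $p$-colourable.

Its out-degrees are at most $A+k\le\Delta$. The vertices outside $F$ have out-degree at most $A+1<\Delta$, and every vertex of $F$ dominates one of them. Apply Lemma 12. ∎

**Proof of Corollary 3.** Put $d=\Delta-k$. The first condition is equivalent to $\Delta\ge(p-1)(d+1)$, so Theorem 1(b) applies.

For the second, write $\Delta=\frac{p-1}{p-2}k+x$ with $x\ge C\sqrt{k\ln k}$. Then $\Delta\le2k+x$ and $d-\Delta/(p-1)=\frac{p-2}{p-1}x\ge x/2$. For a sufficiently large absolute constant $C$,
$$x/2\ge6\sqrt{(2k+x)\ln(2k+x+1)},$$
so Theorem 2(a) applies. ∎

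## 5. Majority colourings

**Proof of Theorem 4.** Write $n_v=\deg^+(v)$. Let $P$ be the stochastic matrix with $P_{vu}=1/n_v$ for each arc $v\to u$, and define the row vector $w=\sum_{j\ge0}2^{-j}\mathbf 1^{\mathsf T}P^j$. Then $w(u)=1+\frac12\sum_{v\to u}w(v)/n_v$, so
$$\sum_{v\to u}\frac{w(v)}{n_v}<2w(u). \tag{6}$$
Define levels by $\lambda(u)=\lfloor\log_2w(u)\rfloor$. If $\lambda(v)\ge\lambda(u)$ then $w(v)>w(u)/2$. Hence (6) gives, for every $u$,
$$\sum_{v\to u,\ \lambda(v)\ge\lambda(u)}\frac1{n_v}<4. \tag{7}$$
For an arc $v\to u$, (6) also gives $\lambda(v)-\lambda(u)<\log_2n_v+2$. So the number of levels at or below $\lambda(v)$ that contain an out-neighbour of $v$ is at most
$$\log_2n_v+3\le3\ln n_v, \tag{8}$$
where we used $n_v\ge8$.

Colour the levels from highest to lowest. Suppose that all levels above $j$ are coloured. Each vertex $v$ of level $j$ keeps the $\ell$ colours of its list that occur least often among its out-neighbours above level $j$. A kept colour is no more frequent than any of the $\ell-1$ discarded colours, so it occurs on at most a $1/\ell$ fraction of those out-neighbours. Let the vertices of level $j$ choose kept colours independently and uniformly.

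Consider a vertex $v$ with $\lambda(v)\ge j$ that has $m=m_{v,j}\ge1$ out-neighbours in level $j$. Put
$$s_{v,j}=m\sqrt{10/\delta}+\sqrt{m\ln n_v},\qquad z_v=\frac1{\delta n_v}.$$
Let $B_v$ be the event that more than $m/\ell+s_{v,j}$ of these out-neighbours receive the colour of $v$. Given the colour of $v$, they receive it independently, each with probability at most $1/\ell$. By (3),
$$\Pr(B_v)\le n_v^{-2}e^{-20m/\delta}\le z_ve^{-20m/\delta}.$$

The event $B_v$ is determined by at most $m+1\le2m$ choices: those of the $m$ out-neighbours, and that of $v$ if $\lambda(v)=j$. By (7), the events involving the choice at a given vertex $u$ have total $z$-value at most $4/\delta+z_u\le5/\delta$. Since $1-z\ge e^{-2z}$ for $0\le z\le1/2$,
$$\prod_{v'\sim v}(1-z_{v'})\ge e^{-20m/\delta}.$$
By the general Local Lemma, some colouring of level $j$ avoids all the events $B_v$. Fix it and continue to the next level.

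At the end, a vertex $v$ has at most $n_v/\ell+\sum_js_{v,j}$ out-neighbours of its own colour, where the sum runs over the levels counted in (8). By Cauchy–Schwarz,
$$\sum_js_{v,j}\le n_v\sqrt{10/\delta}+\sqrt{3n_v}\,\ln n_v\le n_v\,\frac{\sqrt{10}+\sqrt3\ln\delta}{\sqrt\delta}\le n_v\,\frac{4\ln\delta}{\sqrt\delta}.$$
The second inequality holds because $\ln x/\sqrt x$ is decreasing for $x\ge8$. ∎

## 6. Remarks

**An unbounded error term is necessary in Theorem 1(a).** In the Paley tournament of order $n=2\Delta+1$, with $n>s^22^{2s-2}$, every set of at most $s$ vertices has a common out-neighbour [10]. Take $\mathbf d=(\Delta-1,d,d)$ and $s=4d+2$. In a $\mathbf d$-colouring, classes $2$ and $3$ would have at most $2d+1$ vertices each. A common out-neighbour of their union would have colour $1$, as would all $\Delta$ of its out-neighbours. So there is no such colouring, and $T-A(\mathbf d)$ can be as large as a constant times $\log T$.

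**What remains open.** We do not determine $A(\mathbf d)$ exactly, and we do not prove the exact majority colouring conjecture. For three equal parts and each $d$, Theorem 2(c) shows that the problem is trivial or NP-complete for every $\Delta$ except possibly $A(3,d)+1$. The conjecture would give $A(3,d)=2d+1$, and Theorem 1(b) would then cover that value too. Finally, Proposition 7 uses Brouwer's theorem, and we do not claim a polynomial algorithm for constructing its partition.

## References

1. N. Alon, Splitting digraphs, *Combin. Probab. Comput.* 15 (2006), 933–937.
2. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
3. M. Anastos, A. Lamaison, R. Steiner and T. Szabó, Majority colorings of sparse digraphs, *Electron. J. Combin.* 28(2) (2021); arXiv:1911.01954.
4. M. Anholcer, B. Bosek and J. Grytczuk, Majority choosability of digraphs, *Electron. J. Combin.* 24(3) (2017).
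5. Y. Azrieli and E. Shmaya, Lipschitz games, *Math. Oper. Res.* 38 (2013), 350–357.
6. J. Bang-Jensen, S. Bessy, F. Havet and A. Yeo, Out-degree reducing partitions of digraphs, *Theoret. Comput. Sci.* 719 (2018), 64–72. Numbering follows arXiv:1707.09349.
7. W. Ben-Ameur and A. Maddaloni, Fractional majority coloring of digraphs: bounds and inapproximability, arXiv:2610.11997 (2026).
8. M. Christoph, K. Petrova and R. Steiner, A note on digraph splitting, *Combin. Probab. Comput.* 34 (2025), 559–564.
9. A. Girão, T. Kittipassorn and K. Popielarz, Generalized majority colourings of digraphs, *Combin. Probab. Comput.* 26 (2017), 850–855.
10. R. L. Graham and J. H. Spencer, A constructive solution to a tournament problem, *Canad. Math. Bull.* 14 (1971), 45–48.
11. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
12. F. Knox and R. Šámal, Linear bound for majority colourings of digraphs, *Electron. J. Combin.* 25(3) (2018), P3.29.
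13. S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen and D. R. Wood, Majority colourings of digraphs, *Electron. J. Combin.* 24(2) (2017), P2.25.
14. T. J. Schaefer, The complexity of satisfiability problems, *Proc. 10th STOC* (1978), 216–226.
15. C. Thomassen, Even cycles in directed graphs, *European J. Combin.* 6 (1985), 85–89.
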